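\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\MDSR}{\textsc{MDSR-Poset}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\out}{out}

\title{Tight Bounds for Multidimensional Stable Roommates\\ with a Master Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Multidimensional Stable Roommates} asks for a stable division of $n$ agents into groups of size~$d$. Bredereck, Heeger, Knop, and Niedermeier studied preferences derived from a master poset in which every agent is incomparable with at most $\kappa$ others. They gave an algorithm whose running time is doubly exponential in~$\kappa$. We give an $O(n^2)+2^{O(\kappa^2)}n$-time algorithm and show that the exponent $\kappa^2$ is optimal under the Exponential Time Hypothesis (ETH). More precisely, the optimal exponent is $\Theta(\kappa d\log(\kappa/d))$ for $3\le d\le\kappa/2$, while the exponent drops to $O(\kappa)$ for $d\ge4\kappa$. We also answer two questions of Bredereck et al. Under ETH, the marriage variant has no polynomial-time algorithm even for $\kappa=1$, and the three-dimensional roommates problem is NP-complete for master posets of constant width.
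\end{abstract}

\section{Introduction}

Stable matchings of pairs have been studied since the work of Gale and Shapley~\cite{GS}, and Knuth~\cite{Knuth} asked what happens for larger groups. In \textsc{Multidimensional Stable Roommates}, every agent ranks the groups of size $d$ that it could belong to. The task is to form disjoint groups so that no $d$ agents would all rather form a new one. This is NP-complete already for $d=3$~\cite{NH}.

Often the agents largely agree on who is a desirable partner. Bredereck, Heeger, Knop, and Niedermeier~\cite{BHKN} model this by a \emph{master poset} on the agents: everyone gains when a partner is replaced by one that is better in the poset. If the poset is a linear order, then the problem is easy. The distance from this case is measured by $\kappa$, the maximum number of agents incomparable with a single agent.

\begin{example}
Let $d=3$, and let the master poset consist of three ties $\{a_1,a_2\}\succ\{a_3,a_4\}\succ\{a_5,a_6\}$, so $\kappa=1$. Agent $a_1$ may rank the groups $\{a_1,a_2,a_3\}$ and $\{a_1,a_2,a_4\}$ either way. However, the matching $\{\{a_1,a_3,a_5\},\{a_2,a_4,a_6\}\}$ is never stable, because $\{a_1,a_2,a_3\}$ arises from each of its groups by replacing agents with better ones.
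\end{example}

We study how strongly such exchanges restrict stable matchings, and use this to determine the complexity of the problem in terms of~$\kappa$.

\subsection{Related work}

For $d=2$ the problem is polynomial-time solvable~\cite{Irving}. Master lists in two-sided matching were studied by Irving, Manlove, and Scott~\cite{IMS}. For $d=3$, Huang~\cite{Huang} proved NP-completeness when each agent's preferences are consistent with its own ranking of the other agents, and McKay and Manlove~\cite{MM} studied additively separable preferences.

The closest work is that of Bredereck et al.~\cite{BHKN}. They solve the problem in $O(n^2)+(\kappa d^4)^{O(\kappa d^4)}n$ time and show that a stable matching exists if $d\ge4\kappa2^{4\kappa}$. This gives their main algorithmic result, the running time
\[
O(n^2)+(\kappa^5 2^{16\kappa})^{O(\kappa^5 2^{16\kappa})}\,n .
\]
They also prove W[1]-hardness for the width of the poset. Among other things, they ask whether there is an XP-algorithm for the width, and whether fixed-parameter tractability for $\kappa$ extends to \textsc{Multidimensional Stable Marriage}. We know of no later progress on the running time or on these two questions.

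Several ideas below come from~\cite{BHKN}: dynamic programming along a linear extension, the pigeonhole argument for very large $d$, and, in the reductions, agents with opposite preferences, cut-off gadgets, and the arrangement of gadgets along parallel chains.

\subsection{Our contributions}

Table~\ref{tab} summarizes our bounds. The main result is that $2^{\Theta(\kappa^2)}$ is the right dependence on~$\kappa$, assuming ETH (Theorems~\ref{thm:alg} and~\ref{thm:eth}). The algorithm rests on an exchange lemma. For $d\le4\kappa$, this lemma implies that agents in a stable matching lie, on average, only $O(\kappa)$ positions from the median of their group. For $d\ge4\kappa$, it implies that the groups are linearly ordered. In that range the problem is solvable in time polynomial in the length of the preference lists, whatever the value of~$\kappa$.

\begin{table}[ht]
\caption{Results overview. An upper bound $f$ stands for time $O(n^2)+f\cdot n$. All upper bounds are from Theorem~\ref{thm:alg}. The first two lower bounds assume ETH.}\label{tab}
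\centering\small
\begin{tabular}{l|l|l}
Dimension & Upper bound & Lower bound\\\hline
arbitrary & $2^{O(\kappa^2)}$ & no $2^{o(\kappa^2)}$ (Thm.~\ref{thm:eth})\\
$3\le d\le\kappa/2$ & $(\kappa/d)^{O(\kappa d)}$ & no $(\kappa/d)^{o(\kappa d)}$ (Thms.~\ref{thm:eth}, \ref{thm:fixed})\\
$4\kappa\le d\le2^\kappa/(\kappa+2)^2$ & $2^{O(\kappa)}$ & $2^{\Omega(\kappa)}$ comparisons (Thm.~\ref{thm:query})\\\hline
$d\ge\kappa2^{\kappa+2}$ & \multicolumn{2}{l}{a stable matching always exists (Prop.~\ref{prop:exist})}
\end{tabular}
\end{table}

The last two rows show that existence becomes guaranteed at $d=2^{\kappa\pm O(\log\kappa)}$. Our reductions also answer the two questions above in the negative: the one on marriage under ETH (Theorem~\ref{thm:marriage}), and the one on width unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:width}).

\subsection{Structure of the paper}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:alg} gives the algorithm. Sections~\ref{sec:grow} and~\ref{sec:fixed} prove the lower bounds for growing and for fixed dimension. Section~\ref{sec:huge} treats the existence threshold, and Section~\ref{sec:end} lists open problems.

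\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$ and call a set of size $d$ a \emph{$d$-set}. Throughout, $2\le d\le n$. A \emph{master poset} is a partial order $\succ$ on a set $A$ of $n$ agents. If $a\succ b$, then $a$ is \emph{better} than~$b$. We let $\kappa\ge1$ be any integer such that each agent is incomparable with at most $\kappa$ others. A subset $U$ of $A'\subseteq A$ is an \emph{upset} of $A'$ if no agent of $A'\setminus U$ is better than an agent of~$U$.

A set $X$ \emph{dominates} $Y$, written $X\unrhd Y$, if there is a bijection $\sigma\colon X\to Y$ with $x\succeq\sigma(x)$ for all~$x$. We write $X\rhd Y$ if moreover $X\ne Y$. One can make $\sigma$ fix any $a\in X\cap Y$, since $\sigma^{-1}(a)\succeq a\succeq\sigma(a)$. Hence
\begin{equation}\label{eq:cancel}
X\unrhd Y\iff X\setminus Y\unrhd Y\setminus X .
\end{equation}

Each agent strictly orders the $d$-sets containing it. These preferences are \emph{derived from}~$\succ$ if $X\rhd Y$ implies that all agents of $X\cap Y$ prefer $X$ to~$Y$. By~\eqref{eq:cancel}, this is the definition of~\cite{BHKN}. A \emph{matching} is a family of disjoint $d$-sets, called its \emph{groups}. A $d$-set $X$ \emph{blocks} it if every agent of $X$ is unmatched or prefers $X$ to its group. A matching is \emph{stable} if no $d$-set blocks it.

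\begin{center}
\fbox{\parbox{0.92\textwidth}{\MDSR\\
\emph{Input:} An integer $d$, a master poset $(A,\succ)$, and preferences derived from it.\\
\emph{Task:} Determine whether the instance has a stable matching.}}
\end{center}

As in~\cite{BHKN}, our algorithms access the preferences by \emph{comparisons}, which ask an agent which of two sets it prefers. A comparison counts as one step. The hardness results hold even if all preference lists are written out, and $|\I|$ denotes the length of this encoding. ETH~\cite{IP} implies that \textsc{3-Sat} with $\nu$ variables has no $2^{o(\nu)}$-time algorithm.

\paragraph{Numbering the agents.}
Sorting by the number of better agents takes $O(n^2)$ time and lets us identify $A$ with $[n]$ so that $a\succ b$ implies $a<b$. If $a$ and $b$ are incomparable, then every agent numbered between them is incomparable with one of them. Thus (compare~\cite[Lemma~4.2]{BHKN})
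\begin{equation}\label{eq:band}
b\ge a+2\kappa\quad\Longrightarrow\quad a\succ b .
\end{equation}
The \emph{default order} sorts $d$-sets by increasing sum, breaking ties lexicographically. If $X\rhd Y$, then $X$ precedes $Y$ in this order.

\paragraph{Shortlists.}
In our constructions, we specify the preferences of an agent $a$ by a \emph{shortlist} $G_1,\dots,G_r$ of $d$-sets. The \emph{rank} of a $d$-set $X\ni a$ is the least $i$ with $X\unrhd G_i$, or $\infty$ if there is none. Agent $a$ sorts by increasing rank and breaks ties by the default order. These preferences are derived from~$\succ$. If no set on the shortlist dominates another, then $a$ orders those containing it as listed.

A set of finite rank is \emph{good} for~$a$. An agent is \emph{idle} in a matching if it is unmatched or its group is not good for it. An idle agent prefers every good set to its current situation. An agent that is not idle prefers only good sets to its group.

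\section{The algorithm}\label{sec:alg}

In this section we assume that $d$ divides $n$, so that stable matchings are perfect. To achieve this, add a chain of fewer than $d$ dummy agents below all others. Let everyone rank the sets containing a dummy last, in the default order. This does not increase~$\kappa$. A stable matching of the old instance stays stable when its unmatched agents are grouped with the dummies. Conversely, deleting the groups with dummies from a stable matching of the new instance gives a stable matching of the old one.

\subsection{An exchange lemma}

Let $S$ and $T$ be disjoint sets of the same size~$r$. They \emph{cross} if each contains an agent better than some agent of the other. A \emph{barrier} is a pair $S'\subseteq S$, $T'\subseteq T$ with $|S'|+|T'|>r$ such that every agent of $S'$ is incomparable with every agent of~$T'$.

\begin{lemma}\label{lem:exchange}
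Let $S$ and $T$ be disjoint $r$-sets.
\begin{enumerate}
\item[(a)] If $r\ge2\kappa$, then there is no barrier. If in addition no agent of $T$ is better than an agent of~$S$, then $S\rhd T$.
\item[(b)] If $S$ and $T$ cross and have no barrier, then some $X\subseteq S\cup T$ satisfies $X\rhd S$ and $X\rhd T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hall's theorem, there is no barrier if and only if $S\cup T$ splits into comparable pairs $(s_i,t_i)\in S\times T$. Both parts of a barrier are nonempty, so both have size at most~$\kappa$. This gives~(a).

For (b), we want a pairing in which each of $S$ and $T$ supplies the better agent of some pair. Suppose that, say, $s_i\succ t_i$ for all~$i$. As the sets cross, $t_i\succ s_j$ for some $i\ne j$. Then $s_i\succ t_i\succ s_j\succ t_j$, and we use the pairs $(s_i,t_j)$ and $(s_j,t_i)$ instead. Now let $X$ consist of the better agent of each pair.
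\end{proof}

Two disjoint $d$-sets are \emph{compatible} if they do not cross or if they have a barrier. This can be tested in polynomial time. A matching, perfect or not, is \emph{tame} if its groups are pairwise compatible.

\begin{lemma}\label{lem:tame}
Every stable matching is tame. Every unstable matching has a blocking set that is compatible with all groups disjoint from it.
\end{lemma}

\begin{proof}
For two incompatible groups, the set $X$ of Lemma~\ref{lem:exchange}(b) blocks. For the second claim, let $B$ be the first blocking set in the default order. If $B$ is disjoint from and incompatible with a group~$S$, take $X\subseteq B\cup S$ with $X\rhd B$ and $X\rhd S$. Then $X$ blocks and precedes~$B$, a contradiction.
\end{proof}

\subsection{Small dimension}

Throughout this subsection, $d\le4\kappa$. For a $d$-set $S$, let $\spn(S)=\max S-\min S$, and let the \emph{median} $\mu(S)$ be its $\lceil d/2\rceil$-th smallest element. Let $\out(S)$ be the number of \emph{outliers} of~$S$, that is, of agents $a\in S$ with $|a-\mu(S)|\ge4\kappa$. The following lemma controls both spans and outliers.

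\begin{lemma}\label{lem:charge}
Let $T$ be a $d$-set, and let $\mathcal S$ be a matching each of whose groups is disjoint from $T$ and has a barrier with~$T$. Then
\[
\sum_{S\in\mathcal S}\bigl(1+\min\{\out(S),\out(T)\}\bigr)\le6\kappa .
\]
\end{lemma}

\begin{proof}
For each $S$, fix a barrier $S'\subseteq S$, $T_S\subseteq T$.

First consider the groups with $|S'|>d/2$. Here $\min S'\le\mu(S)\le\max S'$. By~\eqref{eq:band}, each agent of $T_S$ is at distance less than $2\kappa$ from all of $S'$, and hence from~$\mu(S)$. So $S'$ contains no outlier, and $1+\out(S)\le1+d-|S'|\le|T_S|$. At most $\kappa d$ incomparable pairs involve an agent of~$T$, and $S$ accounts for more than $|T_S|d/2$ of them. These groups therefore contribute at most~$2\kappa$.

For the other groups, $|T_S|>d/2$. By the symmetric argument, $1+\out(T)\le|S'|$, and all of $S'$ is at distance less than $2\kappa$ from~$\mu(T)$. The sets $S'$ are disjoint, so these groups contribute at most~$4\kappa$.
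\end{proof}

Put $D=12\kappa d$, and call a $d$-set \emph{short} if its span is less than~$D$.

\begin{lemma}\label{lem:short}
All groups of a stable matching are short. Every unstable perfect matching has a short blocking set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tame}, it suffices to consider a perfect matching and a $d$-set $T$ compatible with all groups disjoint from it. If $\min T+2\kappa\le a\le\max T-2\kappa$, then the group of $a$ meets or crosses~$T$. At most $d$ groups meet $T$, and at most $6\kappa$ cross it by Lemma~\ref{lem:charge}. Hence $\spn(T)-4\kappa+1\le d(d+6\kappa)\le10\kappa d$, and $T$ is short.
\end{proof}

So it suffices to look at windows of $O(\kappa d)$ agents. Trying all matchings of a window would lose a logarithmic factor in the exponent. We avoid this loss by trying only the tame ones.

\begin{lemma}\label{lem:count}
An interval of $L$ agents contains $(2+\kappa/d)^{O(L)}$ tame matchings, and they can be listed within the same time bound.
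\end{lemma}

\begin{proof}
Let $M$ be a tame matching in the interval. For a position $p$, consider the groups $S$ with $\min S\le p\le\max S-2\kappa$. By~\eqref{eq:band} any two of them cross, so they have a barrier. Apply Lemma~\ref{lem:charge}, taking as $T$ one of these groups with the most outliers. It shows that together they have at most $d+6\kappa\le10\kappa$ outliers.

A group $S$ with an outlier has span at least $4\kappa$, so it is considered for at least $\spn(S)/2$ positions~$p$. Summing over $p$ gives $\sum_{S\in M}\out(S)\spn(S)\le20\kappa L$. Consequently,
\begin{equation}\label{eq:disp}
\sum_{S\in M}\sum_{a\in S}|a-\mu(S)|\le4\kappa L+20\kappa L=24\kappa L .
\end{equation}

Give a $d$-set $S$ the weight $\prod_{a\in S}e^{-|a-\mu(S)|/\kappa}$, and give a matching the product of the weights of its groups. Since $\sum_{j\in\Z}e^{-|j|/\kappa}\le3\kappa$, the $d$-sets with a given median have total weight at most $(3\kappa)^d/d!\le(3e\kappa/d)^d$. There are at most $2^L$ possible sets of medians, each of size at most $L/d$, and $3e\kappa/d>1$. So all matchings in the interval have total weight at most $(6e\kappa/d)^L$. By~\eqref{eq:disp}, a tame matching has weight at least $e^{-24L}$. Thus there are at most $(6e^{25}\kappa/d)^L$ of them.

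Subfamilies of tame matchings are tame. We can therefore list them by backtracking, adding groups in the order of their smallest elements. This takes $2^{O(L)}$ time per matching.
\end{proof}

\begin{proposition}\label{prop:small}
If $d\le4\kappa$, then one can find a stable matching, or report that there is none, in $O(n^2)+(2+\kappa/d)^{O(\kappa d)}n$ time.
\end{proposition}

\begin{proof}
Cut $[n]$ into consecutive intervals $V_1,\dots,V_m$ of $D$ agents, the last possibly shorter, and let $V_{m+1}=\emptyset$. Every short set lies in some $V_j\cup V_{j+1}$. A \emph{state at $j\in[m]$} is a tame matching $M_j$ such that
\begin{itemize}
\item its groups are short, each meets $V_j\cup V_{j+1}$, and together they cover $V_j\cup V_{j+1}$;
\item no subset of $V_j\cup V_{j+1}$ blocks it.
\end{itemize}
States $M_j$ and $M_{j+1}$ are \emph{consistent} if they have the same groups meeting~$V_{j+1}$.

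By Lemmas~\ref{lem:tame} and~\ref{lem:short}, a stable matching yields a sequence $M_1,\dots,M_m$ in which consecutive states are consistent. Conversely, let $M$ be the union of such a sequence. By consistency and shortness, every set of $M$ that meets $V_j$ belongs to~$M_j$. So $M$ is a perfect matching. It has no short blocking set, and hence it is stable by Lemma~\ref{lem:short}.

The states at $j$ lie in an interval of at most $4D$ agents. We list them by Lemma~\ref{lem:count}, testing at most $2^{2D}$ potential blocking sets for each. Dynamic programming over $j$ then finds a consistent sequence if one exists.
\end{proof}

\subsection{Large dimension}

For large $d$, upsets take the place of tame matchings. We first count them.

\begin{lemma}\label{lem:upsets}
There are at most $2^\kappa$ upsets of $A$ of size $j$, and each contains the first $j-\kappa$ agents. The same holds for every subset of $A$ in place of~$A$.
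\end{lemma}

\begin{proof}
Let $U\ne A$ be such an upset, and let $x$ be the first agent outside it. Then $U=[x-1]\cup Y$, where the agents of $Y$ come after $x$ and are incomparable with it. So $|Y|\le\kappa$. The size $r=|Y|$ determines $x=j+1-r$ and leaves at most $\binom\kappa r$ choices for~$Y$. Passing to a subset of $A$ does not increase~$\kappa$.
\end{proof}

The pairs $(x,Y)$ can be listed in $2^{O(\kappa)}$ time, because by~\eqref{eq:band} only the agents $x,\dots,x+2\kappa-1$ need to be inspected.

From now on let $d\ge4\kappa$. A perfect matching is \emph{sorted} if its groups can be numbered $T_1,\dots,T_{n/d}$ so that each $U_j=T_1\cup\dots\cup T_j$ is an upset of~$A$.

\begin{lemma}\label{lem:sorted}
Every stable matching is sorted. If a sorted matching is unstable, then for some $j<n/d$ it has a blocking set of the form
\begin{equation}\label{eq:normal}
(T_j\setminus R)\cup Q,\quad\text{where $R\subseteq T_j$, $Q$ is an upset of $T_{j+1}$, and $1\le|R|=|Q|<2\kappa$.}
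\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:exchange}(a) and~\ref{lem:tame}, no two groups of a stable matching cross, and of any two groups one dominates the other. Number them so that $T_1\rhd T_2\rhd\cdots$. As they do not cross, no agent is better than an agent of an earlier group. So the matching is sorted.

Now let $B$ block a sorted matching, and let $T_j$ be the first group it meets. Put $R=T_j\setminus B$ and $Q=B\setminus T_j$. Then $Q$ is nonempty and lies in later groups. If $|R|\ge2\kappa$, then $R\rhd Q$ by Lemma~\ref{lem:exchange}(a). This would give $T_j\rhd B$, which is impossible because $B$ blocks. So $|Q|<2\kappa$.

As long as possible, replace an agent of $Q$ by a better agent of $T_{j+1}\setminus Q$. An agent of a group after $T_{j+1}$ is worse than at least $d-\kappa>|Q|$ agents of~$T_{j+1}$. So in the end $Q$ is an upset of~$T_{j+1}$. The set $B'=(T_j\setminus R)\cup Q$ dominates~$B$. Also $B'\rhd T_{j+1}$, by Lemma~\ref{lem:exchange}(a) applied to $T_j\setminus R$ and $T_{j+1}\setminus Q$. Hence $B'$ blocks.
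\end{proof}

There are too many sets $R$ to try them all. Instead, we let the agents that reject a candidate tell us who must be left out.

\begin{lemma}\label{lem:check}
Given $T_j$ and $T_{j+1}$, one can in $2^{O(\kappa)}d$ time either find a blocking subset of $T_j\cup T_{j+1}$ or conclude that no set of the form~\eqref{eq:normal} blocks for this~$j$.
\end{lemma}

\begin{proof}
Let $W$ consist of the last $4\kappa$ agents of $T_j$, and $W_0$ of the last~$2\kappa$. By~\eqref{eq:band}, every agent of $T_j\setminus W$ is better than every agent of~$W_0$. Try every upset $Q$ of $T_{j+1}$ with $1\le|Q|<2\kappa$ and every $H\subseteq W$ with $|H|\le|Q|$. For each of these $2^{O(\kappa)}$ guesses, repeat the following steps.
\begin{enumerate}
\item Choose any $P\subseteq W_0\setminus H$ of size $|Q|-|H|$, and put $X=(T_j\setminus(H\cup P))\cup Q$.
\item If $X$ blocks, report it. Otherwise take $a\in X$ that does not prefer $X$ to its group.
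\item If $a\notin T_j$ or $|H|=|Q|$, abandon the guess. Otherwise add $a$ to~$H$.
\end{enumerate}
A guess takes at most $2\kappa$ rounds, each in $O(d)$ time.

Suppose that $B=(T_j\setminus R)\cup Q$ as in~\eqref{eq:normal} blocks, and consider the guess of this $Q$ and $H=R\cap W$. While $R\cap W\subseteq H\subseteq R$, we have $X\setminus B=R\setminus H\subseteq T_j\setminus W$ and $B\setminus X=P$. Thus $X\unrhd B$, and all agents of $X\cap B$ prefer $X$ to their groups. It follows that $a\in R\setminus H$. So the inclusions are maintained and the guess is never abandoned. It therefore ends with a blocking set.
\end{proof}

We can now prove our main algorithmic result.

\begin{theorem}\label{thm:alg}
For every instance of \MDSR, one can find a stable matching, or report that there is none, in $O(n^2)+2^{O(\kappa^2)}n$ time. More precisely, the factor of $n$ is $(2+\kappa/d)^{O(\kappa d)}$ if $d\le4\kappa$, and $2^{O(\kappa)}$ if $d\ge4\kappa$. In the latter case, the problem is solvable in $|\I|^{O(1)}$ time.
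\end{theorem}

\begin{proof}
For $d\le4\kappa$, use Proposition~\ref{prop:small} and note that $\kappa d\log_2(2+\kappa/d)\le\kappa(d+\kappa)\le5\kappa^2$.

For $d\ge4\kappa$, form a directed graph. Its vertices at level $j\in[n/d]$ are the pairs $U_{j-1}\subset U_j$ of upsets of sizes $(j-1)d$ and~$jd$. Join $(U_{j-1},U_j)$ to $(U_j,U_{j+1})$ if the procedure of Lemma~\ref{lem:check} finds no blocking set for the groups $U_j\setminus U_{j-1}$ and $U_{j+1}\setminus U_j$. By Lemma~\ref{lem:sorted}, the paths through all levels correspond to the stable matchings. By Lemma~\ref{lem:upsets}, we call the procedure at most $2^{3\kappa}n/d$ times, which gives the stated time.

Finally, if $n\ge2d$, then $|\I|\ge\binom{2d}{d}\ge2^{4\kappa}$, so this time is polynomial in~$|\I|$. If $n<2d$, then a matching has at most one group, and we can try them all.
\end{proof}

\section{Lower bounds for growing dimension}\label{sec:grow}

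We reduce from \textsc{3-Sat}. The master poset consists of $\Theta(d)$ ties of size~$qd$. The partition of a tie into groups stores $\Theta(dq\log q)$ truth values, and a violated clause gives a blocking set that runs through all ties. The difficulty is that a set dominating several of these potential blocking sets could block unintentionally. We prevent this by giving each of them a long \emph{name} in the top tie, such that no $d$-set contains two names.

\subsection{The reduction}

Let $d\ge58$ and $q\ge2$. Put $k=\lfloor d/58\rfloor$ and $h=d-7k\ge49k+2$. Let $\varphi$ be a formula with three literals per clause, repetitions allowed, and with
\[
\nu=k^2\lceil q/2\rceil\lfloor\log_2q\rfloor=\Theta(d^2q\log q)
\]
variables.

\paragraph{Agents.}
There is an agent $(\ell,s,b)$ for each \emph{layer} $\ell\in\{0,\dots,k\}$, \emph{side} $s\in[d]$, and \emph{symbol} $b\in\Z_q$. Let $A_\ell$ be the set of agents in layer~$\ell$. The master poset is the weak order with ties $A_0\succ A_1\succ\dots\succ A_k$, so we may take $\kappa=qd-1$. By~\eqref{eq:cancel}, domination has the following properties.
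\begin{enumerate}
\item[(D1)] If $X\rhd Y$ and $\ell$ is the first layer in which they differ, then $Y\cap A_\ell\subsetneq X\cap A_\ell$. In particular, $X\unrhd Y$ implies $Y\cap A_0\subseteq X$.
\item[(D2)] If $X\unrhd Y$ and $Y\subseteq A_\ell$, then $X\setminus Y$ lies in the layers before~$\ell$.
\end{enumerate}
Split the sides $h+1,\dots,d$ into sets $J_1,\dots,J_k$ of seven sides each.

\paragraph{Rows.}
Let $N_b=\{(0,s,b):s\le h\}$ and $R_b=\{(0,s,b):s>h\}$. The \emph{rows} of layer $0$ are the sets $N_b\cup R_b$ for $b\in\Z_q$, and the set $N_1\cup R_0$.

The rows of a layer $\ell\ge1$ are the sets $\{(\ell,s,x_s):s\in[d]\}$ for which $x\in\Z_q^d$ is constant on~$J_\ell$. This constant is the \emph{label} of the row. Its \emph{value} is
\[
(x_2-x_1,\ x_4-x_3,\ \dots,\ x_{2k}-x_{2k-1})\in\Z_q^k .
\]

\paragraph{Conflicts and names.}
A \emph{cell} is a pair $(\ell,b)$ with $\ell\in[k]$ and $0\le b<q/2$. Distribute the variables so that each cell stores $k\lfloor\log_2q\rfloor$ of them. For each cell, fix a surjection from $\Z_q^k$ onto the truth assignments of its variables. A \emph{conflict} is a sequence $(\ell_i,b_i,v_i)_{i\in[3]}$ for which some clause has the following property: for each $i$, the variable of its $i$-th literal is stored in cell $(\ell_i,b_i)$, and the value $v_i$ makes this literal false. There are at most $(kq\cdot q^k)^3\le q^{6k}$ conflicts.

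Give each conflict a \emph{name} $y\in\Z_q^h$ with $y_1=0$ and $y_2=1$, so that any two names differ in more than $7k$ positions. Such names can be chosen greedily, as in Gilbert's bound~\cite{Gilbert}, by varying $49k$ of the other positions. Indeed, each choice rules out at most
\[
\tbinom{49k}{7k}q^{7k}\le(7e)^{7k}q^{7k}\le q^{42k}
\]
of the $q^{49k}$ candidates.

\paragraph{Tests.}
The \emph{test} of a conflict $(\ell_i,b_i,v_i)_{i\in[3]}$ with name $y$ is the following $d$-set. It contains $(0,s,y_s)$ for all $s\le h$. In \emph{every} layer $\ell\ge1$, it contains one agent on each side of $J_\ell$, with the respective symbols
\[
b_1,\ b_1,\ b_2,\ b_2,\ b_3,\ b_3,\ b_1+1 .
\]
Tests have two properties.
\begin{enumerate}
\item[(T1)] No $d$-set dominates two different tests. By (D1), it would contain more than $h+7k=d$ agents of layer~$0$.
\item[(T2)] For a test $B$ and a layer $\ell\ge0$, no row contains $B\cap A_\ell$. Indeed, $B$ meets both $N_0$ and~$N_1$, and its symbols are not constant on any~$J_\ell$.
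\end{enumerate}

\paragraph{Preferences.}
The shortlist of an agent consists of all rows and tests containing it. In layer $0$ the order is as follows, with the tests ordered arbitrarily among themselves.
\[
\begin{array}{ll}
\text{agents of }N_1: & N_1\cup R_0,\ \text{tests},\ N_1\cup R_1\\
\text{agents of }N_b,\ b\ne1: & \text{tests},\ N_b\cup R_b\\
\text{agents of }R_0: & N_0\cup R_0,\ N_1\cup R_0\\
\text{agents of }R_b,\ b\ne0: & N_b\cup R_b
\end{array}
\]
Fix a linear order on the values. For each layer $\ell\ge1$, fix an order of its rows by nondecreasing value. An agent of this layer on the $j$-th side of $J_\ell$ lists its rows in this order if $j$ is odd, and in the reverse order if $j$ is even. Consider a test containing this agent, with conflict $(\ell_i,b_i,v_i)_{i\in[3]}$. If $j\in\{2i-1,2i\}$ and $\ell_i=\ell$ for some $i\in[3]$, then the agent puts the test into the gap just before its first row of value~$v_i$. Otherwise it puts the test before all rows. Tests in the same gap are ordered arbitrarily. The other agents of the layer lie in no test and list their rows arbitrarily.

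No set on a shortlist dominates another. For two tests this is (T1), and for two rows it is (D2). A row does not dominate a test by (D1) and (T2). A test does not dominate a row by (D2) and~(T2).

\paragraph{Regular matchings.}
A matching is \emph{regular} if it contains all sets $N_b\cup R_b$ and partitions every other layer into rows. It then has exactly one row with label $b$ in layer $\ell\ge1$. The value of this row is the \emph{value of cell} $(\ell,b)$. In this way a regular matching encodes a truth assignment.

\begin{lemma}\label{lem:test}
A regular matching is blocked by a test if and only if its truth assignment does not satisfy~$\varphi$.
\end{lemma}

\begin{proof}
Consider the test of $(\ell_i,b_i,v_i)_{i\in[3]}$. Its agent on side number $2i-1$ of $J_{\ell_i}$ prefers it to its group exactly if cell $(\ell_i,b_i)$ has value at least~$v_i$. Its agent on side number $2i$ does so exactly if this value is at most~$v_i$. All other members always prefer the test. So the test blocks exactly if cell $(\ell_i,b_i)$ has value $v_i$ for all $i\in[3]$. Such a conflict exists exactly if some clause is violated.
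\end{proof}

\subsection{Proof of the forward direction}

\begin{lemma}\label{lem:fw}
If $\varphi$ is satisfiable, then there is a stable matching.
\end{lemma}

\begin{proof}
Choose values for the cells that encode a satisfying assignment. In each layer $\ell\ge1$, choose disjoint rows with labels $b=0,\dots,q-1$ in turn. For $b<q/2$ we can give the row the desired value. Namely, $q$ pairs $(x_{2i-1},x_{2i})$ have a prescribed difference, and the earlier rows exclude at most $2b<q$ of them. Everywhere else outside $J_\ell$, take any unused symbol. Adding the sets $N_b\cup R_b$ gives a regular matching $M$, which no test blocks by Lemma~\ref{lem:test}.

Suppose that $X$ blocks~$M$. No agent is idle, so $X$ is good for all its members.

\emph{Case 1: $X$ dominates a test $B$.} Then $X\ne B$. By (D1), there are a layer $\ell$ with $B\cap A_\ell\subseteq X$ and an agent $a\in(X\setminus B)\cap A_\ell$. The test $B$ is not on the shortlist of $a$, and by (T1) the set $X$ dominates no other test. So $X$ dominates a row $G$ of layer~$\ell$. By (D2), $B\cap A_\ell\subseteq X\cap A_\ell\subseteq G$, contradicting~(T2).

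\emph{Case 2: $X$ dominates no test.} Let $\ell$ be the first layer that $X$ meets. Since $X$ is good for an agent of this layer, it dominates a row of this layer. By (D2), it equals that row. If $\ell=0$, then $X=N_1\cup R_0$, which the agents of $R_0$ reject. If $\ell\ge1$, then the agents of $X$ on the first two sides of $J_\ell$ share a group in $M$ and order their rows oppositely. So one of them rejects~$X$.
\end{proof}

\subsection{Proof of the backward direction}

\begin{lemma}\label{lem:bw}
Every stable matching is regular. Hence, if there is one, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $M$ be stable. By (D2), a row of layer $0$ is dominated only by itself. So $N_1\cup R_0$ is the first choice of the agents of~$N_1$. If $M$ contained neither $N_0\cup R_0$ nor $N_1\cup R_0$, then the agents of $R_0$ would be idle, and $N_1\cup R_0$ would block. Thus $M$ contains one of these two sets, and no group meets both $N_0$ and~$N_1$. By (D1), no group dominates a test. Together with (D2), this gives:
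\begin{quote}
If the layers before $\ell$ are unions of groups, then every agent of layer $\ell$ is idle or has a row as its group.
\end{quote}

If $N_1\cup R_0\in M$, then the agents of $N_0$ are idle, and $N_0\cup R_0$ blocks. So $N_0\cup R_0\in M$. Any set $N_b\cup R_b$ missing from $M$ would now consist of idle agents and block. Hence layer $0$ is matched as required.

We continue by induction on $\ell\ge1$. Suppose that $M$ contains fewer than $q$ rows of layer~$\ell$. Take an unused label and, on each side outside $J_\ell$, a symbol not used by these rows. This gives a row of idle agents, which blocks. So $M$ is regular, and Lemma~\ref{lem:test} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:eth}
Assuming ETH, the following holds even if the master poset is a weak order.
\begin{enumerate}
\item[(a)] \MDSR\ cannot be solved in $2^{o(\kappa^2)}|\I|^{O(1)}$ time.
\item[(b)] Let $\delta$ be an unbounded, nondecreasing, polynomial-time computable integer function with $\delta(\kappa)\le\kappa/2$ and $\delta(\kappa+1)\le2\delta(\kappa)$ for all large~$\kappa$. Then the instances with $d=\delta(\kappa)$ cannot be solved in $(\kappa/d)^{o(\kappa d)}|\I|^{O(1)}$ time.
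\end{enumerate}
\end{theorem}

\begin{proof}
The reduction is correct by Lemmas~\ref{lem:fw} and~\ref{lem:bw}. It creates at most $d^2q$ agents, and domination can be tested by bipartite matching. So the instance, with all preference lists, can be written down in $(dq)^{O(d)}$ time. This is $2^{o(\nu)}$ as $dq\to\infty$.

For (a), take $q=2$, so that $\kappa=2d-1$ and $\nu=\Theta(\kappa^2)$. For (b), take $d=\delta(\kappa)$ and $q=\lfloor\kappa/d\rfloor$, so that $\nu=\Theta(\kappa d\log(\kappa/d))$. In both cases $\nu$ grows by at most a constant factor from one value of $\kappa$ to the next. Hence any formula can be padded to fit, increasing its number of variables by a constant factor. An algorithm as in (a) or (b) would then solve \textsc{3-Sat} in $2^{o(\nu)}$ time.
\end{proof}

\subsection{Multidimensional stable marriage}

In \textsc{Multidimensional Stable Marriage}, the agents are divided into $d$ sides of equal size. Only sets with one agent from each side are ranked, matched, or allowed to block. Each side has its own master poset, domination is defined side by side, and $\kappa$ counts incomparable agents within a side~\cite[Section~4.2.1]{BHKN}.

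\begin{theorem}\label{thm:marriage}
Assuming ETH, \textsc{Multidimensional Stable Marriage} with $\kappa=1$ cannot be solved in $2^{o(d^2)}|\I|^{O(1)}$ time. In particular, it is neither in FPT nor in XP for the parameter~$\kappa$.
\end{theorem}

\begin{proof}
Use the same reduction with $q=2$, and restrict the master poset to each side. All ties then have size two. Every row and every test has one agent from each side, so we can use the same shortlists. Side-by-side domination implies domination in the weak order $A_0\succ\dots\succ A_k$, so (D1) and (D2) still hold. The proofs of Lemmas~\ref{lem:test}--\ref{lem:bw} use nothing else about the poset. As $\nu=\Theta(d^2)$ and the construction takes $d^{O(d)}$ time, the claim follows.
\end{proof}

\section{Lower bounds for fixed dimension}\label{sec:fixed}

Fix $d\ge3$. We first show how to simulate incomplete preferences, and then apply this twice.

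\subsection{Cut-off gadgets}

Let $\F$ be a family of $d$-subsets of a set $E$ of agents, where each agent strictly orders the members of $\F$ containing it. A \emph{stable cover} is a partition of $E$ into members of $\F$ that no member of $\F$ blocks. As in~\cite{BM,BHKN}, we attach an unsolvable gadget to each agent.

The \emph{gadget of} $e\in E$ consists of $e$, four new agents $e_1,\dots,e_4$, and two sets $P,Q$ of $d-2$ new agents each. It contains the sets $C_i=C_i(e)$ given by
\[
C_1=P\cup\{e,e_1\},\quad C_2=Q\cup\{e_1,e_2\},\quad C_3=P\cup\{e_2,e_3\},\quad C_4=Q\cup\{e_1,e_4\}.
\]
The shortlist of $e$ is its list of members of $\F$, followed by~$C_1$. The other shortlists are
\[
P:C_1,C_3;\quad Q:C_2,C_4;\quad e_1:C_2,C_1,C_4;\quad e_2:C_3,C_2;\quad e_3:C_3;\quad e_4:C_4 .
\]
Call the members of $\F$ and the sets $C_i(e)$ \emph{listed}.

\begin{lemma}\label{lem:cutoff}
Suppose that a master poset on all these agents satisfies the following conditions.
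\begin{enumerate}
\item[(C1)] No listed set dominates another listed set that it meets.
\item[(C2)] Every $d$-set that is good for all its members is listed.
\item[(C3)] If $X\rhd C_i(e)$ and $X$ meets $C_i(e)$, then $X$ is not good for some member that lies in the gadget of an agent $f\in E$ with $f\succ e$.
\end{enumerate}
Then the resulting instance has a stable matching if and only if there is a stable cover.
\end{lemma}

\begin{proof}
By (C1), the agents order the listed sets as on their shortlists. Given a stable cover, add all sets $C_3(e)$ and~$C_4(e)$. Nobody is idle, so by (C2) only listed sets can block. The members of $\F$ do not, $C_1(e)$ is rejected by~$e$, and $C_2(e)$ is rejected by~$e_2$.

Conversely, let $M$ be stable. We show by induction along the poset that $C_3(e),C_4(e)\in M$ and that $e$ is not idle. By induction, nobody in the gadget of an agent $f\succ e$ is idle. So by (C3), each new agent of the gadget of $e$ is idle or has one of $C_1,\dots,C_4$ as its group. If $C_1\in M$, then $C_2$ blocks. So $C_1\notin M$. Then $C_3\in M$, since otherwise it blocks. Next $C_4\in M$, for the same reason. Now $e_1$ and the agents of $P$ prefer $C_1$ to their groups, so $e$ is not idle. This completes the induction.

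By (C2), all groups are listed. Those other than the sets $C_3(e)$ and $C_4(e)$ form a stable cover.
\end{proof}

\subsection{Maximum number of incomparable agents}

In $k\times k$ \textsc{Permutation Clique}, we are given $m\le k^4$ forbidden pairs $\{(i,j),(i',j')\}$ over $[k]\times[k]$, with $i\ne i'$ and $j\ne j'$. We ask for a permutation $\pi$ of $[k]$ such that no forbidden pair has $\pi(i)=j$ and $\pi(i')=j'$. Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that under ETH this problem has no $2^{o(k\log k)}$-time algorithm. We pass a permutation through $m$ layers and check one pair in each.

\begin{theorem}\label{thm:fixed}
Assuming ETH, for no fixed $d\ge3$ can \MDSR\ be solved in $2^{o(\kappa\log\kappa)}|\I|^{O(1)}$ time.
\end{theorem}

\begin{proof}
For each $i\in[k]$, layer $\ell\in[m]$ of $E$ contains
\begin{itemize}
\item a set $U_i^\ell$ of $d-1$ agents, two of which are called $u_i^\ell$ and $\bar u_i^\ell$;
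\item an agent $x_i^\ell$;
\item a set $F_i^\ell$ of $d$ agents, with a distinguished subset $N_i^\ell$ of size $d-2$.
\end{itemize}
The family $\F$ consists of the sets $F_j^\ell$, the \emph{rows} $U_i^\ell\cup\{x_j^\ell\}$, and two kinds of \emph{tests}:
\begin{itemize}
\item \emph{copy tests} $N_j^\ell\cup\{u_i^\ell,\bar u_i^{\ell+1}\}$ for $\ell<m$, $i\in[k]$, and $j<k$;
\item the \emph{pair test} $N_k^\ell\cup\{x_j^\ell,x_{j'}^\ell\}$, where $\{(i,j),(i',j')\}$ is the $\ell$-th forbidden pair.
\end{itemize}
The agents of $N_j^\ell$ rank $F_j^\ell$ last. Agent $u_i^\ell$ orders its rows by increasing $j$, and $\bar u_i^\ell$ by decreasing~$j$. Both place a copy test with index $j$ between the rows with indices $j$ and $j+1$. For the $\ell$-th forbidden pair, the list of $x_j^\ell$ ends with the pair test followed by $U_i^\ell\cup\{x_j^\ell\}$. Likewise, the list of $x_{j'}^\ell$ ends with the pair test followed by $U_{i'}^\ell\cup\{x_{j'}^\ell\}$. All remaining choices are arbitrary.

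A partition of $E$ into members of $\F$ must use every $F_j^\ell$, and so it uses no test. Such partitions thus correspond to sequences of permutations $\pi_1,\dots,\pi_m$, where $U_i^\ell$ is grouped with $x^\ell_{\pi_\ell(i)}$. No row blocks, because $u_i^\ell$ and $\bar u_i^\ell$ disagree. A copy test blocks exactly if $\pi_\ell(i)>j\ge\pi_{\ell+1}(i)$. So no copy test blocks exactly if $\pi_\ell\le\pi_{\ell+1}$ pointwise for all $\ell<m$, that is, if all permutations are equal. The $\ell$-th pair test blocks exactly if $\pi_\ell(i)=j$ and $\pi_\ell(i')=j'$. Hence stable covers correspond to solutions.

Put the gadget of each agent into that agent's layer. Let $a\succ b$ if $b$ lies at least three layers after~$a$. Then $\kappa=O(k)$, and the instance has size polynomial in~$k$. It remains to check the conditions of Lemma~\ref{lem:cutoff}.

Two listed sets that meet lie within three consecutive layers, which form an antichain. This gives~(C1). Next, let $b$ be a member of a $d$-set $X$ in the first layer that $X$ meets. No agent of $X$ is better than an agent of a listed set containing~$b$. So $X$ is good for $b$ only if $X$ is listed, which gives~(C2). In the situation of (C3), $b$ lies at least three layers before $e$, and $X$ meets the layer of~$e$. So $X$ is not listed, and hence not good for~$b$.
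\end{proof}

\subsection{Width of the master poset}

An \emph{L-tromino} consists of three points of a $2\times2$ square in~$\Z^2$. Moore and Robson~\cite{MR} showed that it is NP-complete to decide whether a finite subset of $\Z^2$ can be partitioned into L-trominoes.

\begin{theorem}\label{thm:width}
\MDSR\ with $d=3$ is NP-complete for master posets of width at most $2331$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $E$ contain the points of the given region. For each L-tromino in the region, with points $x_1,x_2,x_3$ in lexicographic order, add nine agents $u_i,v_i,w_i$ ($i\in[3]$) to~$E$. Add to $\F$ the seven sets
\[
\{x_i,u_i,v_i\},\qquad\{u_i,v_i,w_i\}\quad(i\in[3]),\qquad\{w_1,w_2,w_3\}.
\]
This is the standard gadget for \textsc{Partition into Triangles}~\cite{GJ}. Its nine agents can be covered in exactly two ways, using all or none of $x_1,x_2,x_3$. So partitions of $E$ into members of $\F$ correspond to tilings. Let $u_i$ rank $\{x_i,u_i,v_i\}$ last, let $v_i$ rank $\{u_i,v_i,w_i\}$ last, and let $w_1$ rank $\{w_1,w_2,w_3\}$ last. Every member of $\F$ is then somebody's last choice, so every such partition is a stable cover.

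The master poset is a disjoint union of chains. The points form nine chains, one for each residue class modulo $3\Z^2$, ordered lexicographically. The trominoes fall into $36$ classes under translation by $3\Z^2$, and we order each class lexicographically by~$x_1$. For each class and each of the nine roles $u_i,v_i,w_i$, we form a chain in this order. Finally, for each of these $9+36\cdot9=333$ chains, the new agents of the cut-off gadgets form six more chains, one for each role, in the same order. This gives at most $7\cdot333=2331$ chains. The lexicographic order is invariant under translation, so the following holds.
\begin{quote}
Every listed set meets three chains. Two different listed sets that meet the same three chains are disjoint, and one dominates the other.
\end{quote}

Domination is only possible between sets meeting the same chains, so (C1) follows. For (C2), suppose that for each $a\in X$ there is a listed set $G_a\ni a$ with $X\unrhd G_a$. These sets meet the same chains, so one of them, $G$, dominates the others. From $X\unrhd G\unrhd G_a$ and $a\in X\cap G_a$ we get $a\in G$. Hence $X=G$.

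For (C3), the members of $X$ lie in gadgets of agents from the chain of~$e$. Let $f\succ e$ be the best of these agents, and let $b\in X$ lie in its gadget. The only listed set that contains $b$ and meets the same chains as $X$ is~$C_i(f)$. We have $C_i(f)\unrhd X$, and $X\ne C_i(f)$ because $X$ meets~$C_i(e)$. So $X$ is not good for~$b$. Lemma~\ref{lem:cutoff} completes the proof.
\end{proof}

\section{The threshold for existence}\label{sec:huge}

Combining the pigeonhole argument of~\cite[Lemma~4.5]{BHKN} with Lemma~\ref{lem:upsets} lowers their bound $4\kappa2^{4\kappa}$.

\begin{proposition}\label{prop:exist}
If $d\ge\kappa2^{\kappa+2}$, then a stable matching exists.
\end{proposition}

\begin{proof}
Every $d$-set is dominated by an upset of size $d$, and every such upset contains $[d-\kappa]$. So the first choice of each agent in $[d-\kappa]$ is an upset. Since $d-\kappa\ge2\kappa\cdot2^\kappa$, some upset $U$ is the first choice of at least $2\kappa$ agents.

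Add $U$ to a stable matching of $A\setminus U$, which exists by induction (it is empty if fewer than $d$ agents remain). A blocking set $B$ must meet $U$ and avoid those $2\kappa$ agents. But then $U\setminus B\rhd B\setminus U$ by Lemma~\ref{lem:exchange}(a). So $U\rhd B$, and $B$ does not block.
\end{proof}

This bound is optimal up to a factor polynomial in~$\kappa$. We show this by embedding a long voting cycle, of the kind used for supermajority rules by Greenberg~\cite{Greenberg} and Nakamura~\cite{Nakamura}. Hiding one set of the cycle gives a lower bound on comparisons as well.

\begin{theorem}\label{thm:query}
Let $4\kappa\le d\le K:=2^\kappa/(\kappa+2)^2$. Then there is an instance with these parameters that has no stable matching. Moreover, every deterministic algorithm deciding existence for these parameters needs at least $K/2$ comparisons in the worst case.
\end{theorem}

\begin{proof}
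Following Graham and Sloane~\cite{GrS}, classify the subsets of $Y=\Z_{\kappa+1}$ by size and by sum. Some class $\mathcal Z$ has at least $2K$ members. Delete the elements common to all members, both from them and from~$Y$. Let $r$ be the resulting size of the members. Two members have equal sums, so they share at most $r-2$ elements. In particular, $2\le r\le\kappa+1$.

Put $c=d+1-r$, so that $3\kappa\le c\le K$. The master poset is a chain $a_1\succ\dots\succ a_c$ above the tie~$Y$. There are fewer than $2d$ agents, so any two $d$-sets meet. Since $c-1\ge|Y|$, we can fix distinct $Z_2,\dots,Z_c\in\mathcal Z$ with empty intersection. Let $Z_1$ be any of the at least $K$ other members, and put
\[
B_i=\{a_j:j\ne i\}\cup Z_i ,
\]
with indices modulo~$c$. If $X\unrhd B_i$, then $X\cap Y\subseteq Z_i$ and $|X\cap Y|\ge d-c=r-1$. So $X$ determines $Z_i$ within~$\mathcal Z$. In particular, no set dominates two of the~$B_i$.

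For each agent $a$, fix an index $i=i(a)$ with $a\notin B_i$. For $a\in Y$, choose it from $\{2,\dots,c\}$, independently of~$Z_1$. Give $a$ the shortlist $B_{i-1},B_{i-2},\dots,B_{i-c}$, which ends with~$B_i$.

A stable matching would consist of a single group~$X$. If $X\unrhd B_j$, then $B_{j+1}$ blocks, because each of its members lists it immediately before~$B_j$. If $X$ dominates no $B_j$, then $B_1$ blocks. So there is no stable matching.

Now delete $B_1$ from all shortlists. The resulting instance $\I_0$ does not depend on~$Z_1$. Let $X$ be the first choice of $a_1$ in $\I_0$, so $X\unrhd B_c$. A set blocking $\{X\}$ must avoid~$a_1$. It then dominates none of $B_2,\dots,B_c$, so the agents it shares with $X$ reject it. Hence $\{X\}$ is stable in~$\I_0$.

An algorithm making fewer than $K/2$ comparisons on $\I_0$ inspects fewer than $K$ sets. Each of them dominates $B_1$ for at most one choice of~$Z_1$. For some choice of $Z_1$, all answers are therefore the same in $\I_0$ and in the instance without a stable matching. The algorithm errs on one of the two.
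\end{proof}

\section{Conclusion}\label{sec:end}

Under ETH, the optimal dependence of \MDSR\ on $\kappa$ is $2^{\Theta(\kappa^2)}$, and the hardest instances have groups of size proportional to~$\kappa$. Fixed-parameter tractability extends neither to the marriage variant nor to the width of the poset.

Two questions remain. First, the exponent is quadratic in $\kappa$ at $d=\kappa/2$ and linear at $d=4\kappa$, and we have not located the transition between these values. Second, Theorem~\ref{thm:marriage} uses a superpolynomial reduction. It does not tell whether the marriage variant with constant $\kappa$ is NP-hard or solvable in quasi-polynomial time.

\end{document}
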